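\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hloc}[1]{H^1_{\mathrm{loc},#1}}
\newcommand{\HQ}{H^{1,\mathrm{at}}_{\mathcal{Q}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A pointwise Fefferman--Phong inequality]
{A pointwise proof of the Fefferman--Phong inequality for Dunkl--Schr\"odinger operators and a short route to their Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
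Let $L=-\Delta+V$ be a Dunkl--Schr\"odinger operator with a reverse H\"older potential. Hejna proved the Fefferman--Phong inequality for $L$ and an atomic characterization of the Hardy space $H^1_L$. We give simpler proofs of both theorems in full generality. The first follows from the pointwise bound $m|f|\le CM(\|\nabla f\|+V^{1/2}|f|)$, obtained by integrating along segments in a Weyl chamber. This argument works for every reverse H\"older exponent $q>1$. Both inclusions in the second theorem follow from one kernel estimate, which depends on $V$ only through the total mass of the kernel of $e^{-tL}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V\ge0$ be a potential on $\R^N$, $N\ge3$, which satisfies the reverse H\"older inequality with an exponent $q>N/2$. The length scale at which $V$ begins to compete with the Laplacian near $x$ is
\[
\frac1{\mathbf m(x)}=\sup\Big\{r>0:\ r^{2-N}\int_{B(x,r)}V(y)\,dy\le1\Big\}.
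\]
The Fefferman--Phong inequality (\cite{Fefferman}, \cite[Lemma 1.9]{Shen}) states that
\[
\int_{\R^N}\mathbf m^2|f|^2\,dx\le C\int_{\R^N}\big(\|\nabla f\|^2+V|f|^2\big)\,dx,\qquad f\in C^1_c(\R^N).
\]
It is usually derived from the Poincar\'e inequality on balls, as are its local versions for $A_\infty$ potentials \cite{AB}. Dziuba\'nski and Zienkiewicz \cite{DZ1,DZ2} showed that the same scale governs the Hardy space of the Schr\"odinger operator: its atoms are local in the sense of Goldberg \cite{Goldberg}, and need no cancellation once their radius reaches $1/\mathbf m$.

Hejna extended both results to $L=-\Delta+V$, where $\Delta$ is the Dunkl Laplacian \cite[Theorems 5.1 and 6.3, Corollary 6.4]{H}. Recent work on $L^p$ estimates \cite{HM} and Riesz transforms \cite{HRiesz} quotes these theorems from \cite{H}, and we know of no other proofs. Our purpose is to give simpler ones.

Part~\ref{part:FP} treats the Fefferman--Phong inequality (Theorem~\ref{thm:FP}). The proof in \cite{H} first establishes the $A_p$ property of $V$ and the growth of the auxiliary function $m$. It then localizes to stopping-time cubes, estimates the reflection terms in the Leibniz rule, applies a pseudo-Poincar\'e inequality and bounds for Dunkl translations, and absorbs two error terms. We need none of these steps. As Velicu \cite{Velicu} observed, the Dunkl energy dominates the weighted Euclidean energy, so the non-local terms can be discarded. The weight does not decrease when a point moves in a direction belonging to its own Weyl chamber. Averaging the fundamental theorem of calculus over such directions bounds $m|f|$ by a Hardy--Littlewood maximal function, and the theorem follows. The model for this step is the proof of Hardy's inequality through a pointwise estimate, due to Haj\l asz \cite{Hajlasz} and Kinnunen and Martio \cite{KM}.

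Part~\ref{part:Hardy} treats the atomic characterization (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). As in \cite{DZ2,H}, we reduce it to local Hardy spaces, but we make two changes. First, we bound the difference of the free and the Schr\"odinger kernels pointwise by the loss of mass, using the semigroup law. Thus no supremum in time is ever taken in the perturbation formula. Second, we sum over the partition of unity at the level of kernels. One comparison (Proposition~\ref{prop:compare}) then gives both inclusions, with no separate treatment of neighbouring cubes, distant cubes and atoms. The large-time estimate and the verification of the hypotheses in Section~\ref{sec:verify} are condensed from \cite{H,Shen}.

No result proved in \cite{H} is assumed. Besides standard facts, we quote the construction of $L$ (Section~\ref{sec:L}) and two theorems on the free Dunkl Laplacian (Theorems~\ref{thm:heat} and~\ref{thm:local}). All three are also quoted in \cite{H}, and the last two are needed only in Part~\ref{part:Hardy}.

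\section{Preliminaries}

\subsection{Notation from the Dunkl theory}
See \cite{Dunkl,Roesler,ADzH} for the facts recalled here. Fix a root system $R\subset\R^N$, $N\ge1$, with $\|\alpha\|=\sqrt2$ for $\alpha\in R$. Let $\sigma_\alpha$ be the reflection in $\alpha^\perp$, let $G$ be the group generated by these reflections, and let $k\colon R\to[0,\infty)$ be $G$-invariant. The \emph{Weyl chambers} are the components of $\R^N\setminus\bigcup_{\alpha\in R}\alpha^\perp$. They are finitely many open cones. Put
\[
w(x)=\prod_{\alpha\in R}|\langle x,\alpha\rangle|^{k(\alpha)},\qquad dw=w(x)\,dx,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(dw)$, $|E|$ for Lebesgue measure, and $B(x,r)$ for open Euclidean balls. Integrals with no domain are over $\R^N$. Constants $C,c>0$ depend only on $N,R,k$ and the constants in the hypotheses, and $a\sim b$ means $ca\le b\le Ca$. One has
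\begin{equation}\label{eq:ball}
w(B(x,r))\sim r^N\prod_{\alpha\in R}(|\langle x,\alpha\rangle|+r)^{k(\alpha)}.
\end{equation}
In particular, $w(y)\le Cw(B)/|B|$ for $y$ in a ball $B$, and
\begin{equation}\label{eq:growth}
w(B(x,\lambda r))\le C\lambda^{\bN}w(B(x,r)),\qquad\lambda\ge1.
\end{equation}
Since $dw$ is doubling, the maximal operator
\[
Mg(x)=\sup_{r>0}\frac1{w(B(x,r))}\int_{B(x,r)}|g|\,dw
\]
is bounded on $L^2(dw)$. The Dunkl operators
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle x,\alpha\rangle}
\]
preserve $C_c^\infty(\R^N)$ and are skew-symmetric with respect to $dw$. The symbol $\nabla$ always denotes the Euclidean gradient.

\subsection{The Dunkl Laplacian and its heat kernel}
The operator $\Delta=\sum_jT_j^2$ is given by
\begin{equation}\label{eq:laplace}
\Delta f(x)=\Delta_{\rm eucl}f(x)+\sum_{\alpha\in R}k(\alpha)\Big(\frac{\langle\nabla f(x),\alpha\rangle}{\langle x,\alpha\rangle}-\frac{f(x)-f(\sigma_\alpha x)}{\langle x,\alpha\rangle^2}\Big).
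\end{equation}
The semigroup $H_t=e^{t\Delta}$ is strongly continuous on $L^1(dw)$. Its kernel $h_t(x,y)$ is positive and symmetric, and $\int h_t(x,y)\,dw(x)=1$. Set
\[
\cG_t(x,y)=\frac{\exp\big(-\min_{\sigma\in G}\|x-\sigma y\|^2/t\big)}{\max\{w(B(x,\sqrt t)),\,w(B(y,\sqrt t))\}}.
\]
By \eqref{eq:growth} and the $G$-invariance of $dw$, we have $\int\cG_t(x,y)\,dw(x)\le C$.

\begin{theorem}[{\cite[Theorem 3.1]{DzH}}]\label{thm:heat}
For some $C,c_0>0$ and all $x,y\in\R^N$, $t>0$,
\[
h_t(x,y)\le C\Big(1+\frac{\|x-y\|}{\sqrt t}\Big)^{-2}\cG_{t/c_0}(x,y).
\]
\end{theorem}

Hence the symmetric kernel $h^*_\tau=\sup_{\tau/2\le t\le2\tau}h_t$ satisfies
\begin{equation}\label{eq:hstar}
h^*_\tau(x,y)\le\frac C{w(B(y,\sqrt\tau))},\qquad
\int\Big(1+\frac{\|x-y\|}{\sqrt\tau}\Big)^2h^*_\tau(x,y)\,dw(x)\le C,
\end{equation}
and therefore
\begin{equation}\label{eq:tail}
\int_{\|x-y\|\ge r}h^*_\tau(x,y)\,dw(x)\le C\tau r^{-2}.
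\end{equation}

\subsection{The Dunkl--Schr\"odinger operator}\label{sec:L}
Throughout, $0\le V\in L^2_{\rm loc}(dw)$. Let $\mathcal D(\bQ)$ consist of the $f\in L^2(dw)$ for which $V^{1/2}f$ and all the weak derivatives $T_jf$ lie in $L^2(dw)$, and put
\[
\bQ(f,f)=\sum_{j=1}^N\|T_jf\|_2^2+\|V^{1/2}f\|_2^2.
\]
Amri and Hammi \cite[Lemma 4.1, Theorems 4.6 and 4.8]{AH} proved the following. The form $\bQ$ is closed, and its self-adjoint operator $L$ is the closure of $-\Delta+V$ on $C_c^\infty(\R^N)$. In particular, $C_c^\infty(\R^N)$ is dense in $\mathcal D(\bQ)$ for the form norm. The semigroup $K_t=e^{-tL}$ has a symmetric kernel with
\[
0\le k_t(x,y)\le h_t(x,y).
\]

Statements about $k_t$ are meant almost everywhere. For $f\in L^1(dw)$ we have $K_tf\in L^2(dw)$, so by analyticity $K_tf(x)$ has a version which is continuous in $t>0$. Accordingly, suprema involving $K_t$ or $k_t$ are taken over rational $t$.

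\part{The Fefferman--Phong inequality}\label{part:FP}

\section{Reverse H\"older potentials}

Write $\mu(E)=\int_EV\,dw$ and $V_E=\mu(E)/w(E)$. In this part $q>1$ is arbitrary, $1/q+1/q'=1$, and $V\in\mathrm{RH}^q(dw)$. This means that
\begin{equation}\label{eq:RH}
\Big(\frac1{w(B)}\int_BV^q\,dw\Big)^{1/q}\le CV_B\qquad\text{for all balls }B.
\end{equation}
We need only two standard consequences.

\begin{lemma}\label{lem:RH}
The measure $\mu$ is doubling, and every ball $B$ satisfies
\begin{equation}\label{eq:large}
|\{y\in B:\ V(y)\ge V_B/2\}|\ge c|B|.
\end{equation}
\end{lemma}

\begin{proof}
For measurable $E\subseteq B$, H\"older's inequality, \eqref{eq:RH} and the bound $w(y)\le Cw(B)/|B|$ on $B$ give
\begin{equation}\label{eq:subset}
\mu(E)\le C\Big(\frac{w(E)}{w(B)}\Big)^{1/q'}\mu(B)\le C\Big(\frac{|E|}{|B|}\Big)^{1/q'}\mu(B).
\end{equation}
Take $B=B(x,r)$ and $E=B\setminus B(x,\eta r)$, with a fixed $\eta<1$ close to $1$. Then $\mu(E)\le\mu(B)/2$, that is, $\mu(B(x,r))\le2\mu(B(x,\eta r))$. Iteration gives doubling.

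Now let $E$ be the set in \eqref{eq:large}. Its complement in $B$ has $\mu$-measure at most $\mu(B)/2$, so $\mu(E)\ge\mu(B)/2$. If $\mu(B)>0$, then \eqref{eq:subset} yields \eqref{eq:large}. If $\mu(B)=0$, then $E=B$.
\end{proof}

\section{The auxiliary function and the Fefferman--Phong inequality}

Following \cite{Shen,H}, define $m(x)\in[0,\infty]$ by
\[
\Phi(x,r)=r^2V_{B(x,r)},\qquad\frac1{m(x)}=\sup\{r>0:\ \Phi(x,r)\le1\}.
\]
We use the conventions $\sup\emptyset=0$ and $0\cdot\infty=0$. For $q>\max(1,\bN/2)$ the next theorem is \cite[Theorem 5.1]{H}.

\begin{theorem}\label{thm:FP}
If $V\in\mathrm{RH}^q(dw)$ for some $q>1$, then
\[
\int m^2|f|^2\,dw\le C\,\bQ(f,f)\qquad\text{for all }f\in\mathcal D(\bQ).
\]
\end{theorem}

We first recall Velicu's observation, together with its proof.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{Velicu}}]\label{lem:energy}
For $f\in C_c^\infty(\R^N)$,
\[
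\int\|\nabla f\|^2\,dw\le\sum_{j=1}^N\|T_jf\|_2^2.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is real. By \eqref{eq:laplace},
\[
\Delta(f^2)-2f\Delta f=2\|\nabla f\|^2+\sum_{\alpha\in R}k(\alpha)\frac{(f-f\circ\sigma_\alpha)^2}{\langle x,\alpha\rangle^2}\ge2\|\nabla f\|^2.
\]
Integrate against $dw$. By skew-symmetry, $\int\Delta(f^2)\,dw=0$ and $-\int f\Delta f\,dw=\sum_j\|T_jf\|_2^2$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
If $f\in C^1(\R^N)$ and $x$ lies in a Weyl chamber, then
\[
m(x)|f(x)|\le C\,M\big(\|\nabla f\|+V^{1/2}|f|\big)(x).
\]
\end{proposition}

\begin{proof}
For each chamber $\Gamma$ fix a ball $U$ whose closure lies in $\Gamma\cap B(0,1)$. Let $x\in\Gamma$, $v\in U$ and $s>0$. For every root $\alpha$ the numbers $\langle x,\alpha\rangle$ and $\langle v,\alpha\rangle$ have the same sign, so
\[
|\langle x+sv,\alpha\rangle|=|\langle x,\alpha\rangle|+s|\langle v,\alpha\rangle|\ge c\big(|\langle x,\alpha\rangle|+s\big).
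\]
By \eqref{eq:ball}, $w(x+sv)\ge cs^{-N}w(B(x,s))$. Since $x+sU\subseteq B(x,s)$, every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:average}
\int_Ug(x+sv)\,dv=s^{-N}\int_{x+sU}g(y)\,dy\le C\,Mg(x).
\end{equation}

We may assume that $m(x)>0$. Take any $r>1/m(x)$, so that $V_{B(x,r)}>r^{-2}$. The ball $B=x+rU$ lies in $B(x,r)$ and has radius comparable to $r$. As $\mu$ is doubling, $V_B\ge cr^{-2}$. By \eqref{eq:large}, there is a set $E\subseteq U$ with $|E|\ge c$ such that $V(x+rv)\ge cr^{-2}$ for $v\in E$. For these $v$,
\begin{align*}
\frac{|f(x)|}r&\le\frac{|f(x+rv)|}r+\frac1r\int_0^r\|\nabla f(x+sv)\|\,ds\\
&\le C\big(V^{1/2}|f|\big)(x+rv)+\frac1r\int_0^r\|\nabla f(x+sv)\|\,ds.
\end{align*}
Integrate over $v\in E$, apply \eqref{eq:average} to both terms, and let $r\downarrow1/m(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
The chambers cover $\R^N$ up to a null set. For $f\in C_c^\infty(\R^N)$, Proposition~\ref{prop:pointwise}, the maximal theorem and Lemma~\ref{lem:energy} therefore give
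\[
\int m^2|f|^2\,dw\le C\int\big(\|\nabla f\|^2+V|f|^2\big)\,dw\le C\,\bQ(f,f).
\]
For $f\in\mathcal D(\bQ)$, choose $f_n\in C_c^\infty(\R^N)$ converging to $f$ in the form norm and almost everywhere, and apply Fatou's lemma.
\end{proof}

\part{The Hardy space of a Dunkl--Schr\"odinger operator}\label{part:Hardy}

\section{Statement of the results}

\subsection{Background}
The Hardy space of $\Delta$ was described by maximal functions and atoms in \cite{ADzH,DzH}, and its local version in \cite{Hosc}. Conditions \eqref{eq:D} and \eqref{eq:K} below come from \cite{DZ2} and were adapted to the Dunkl setting in \cite{H}. For other general forms of the comparison with local Hardy spaces, see \cite{YZ,KPP}. The reverse H\"older inequality is not used again before Section~\ref{sec:verify}.

\subsection{The maximal and the atomic space}
The space $H^1_L$ consists of the $f\in L^1(dw)$ for which
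\[
\|f\|_{H^1_L}=\Big\|\sup_{t>0}|K_tf|\Big\|_1<\infty.
\]
Let $\cQ$ be a covering of $\R^N$ by closed cubes with parallel sides and disjoint interiors. We write $d(Q)$ for the side-length of $Q$ and $Q^*$ for the concentric cube of side $2d(Q)$. Thus $Q^{****}$ has side $16d(Q)$.

\begin{definition}\label{def:atom}
Let $T>0$. A function $a$ is a \emph{$T$-atom} with ball $B=B(x_0,r)$ if $\supp a\subseteq B$, $|a|\le w(B)^{-1}$, and $\int a\,dw=0$ in case $r<T$. A \emph{$\cQ$-atom} is a $d(Q)$-atom whose ball lies in $Q^{****}$, for some $Q\in\cQ$. The space $\HQ$ consists of the sums $f=\sum_jc_ja_j$ of $\cQ$-atoms with $\sum_j|c_j|<\infty$. Its norm is the infimum of $\sum_j|c_j|$ over such representations.
\end{definition}

We consider three conditions, with some $\varepsilon,\delta>0$ and with constants independent of $Q,Q_1,Q_2\in\cQ$:
\begin{gather}
Q_1^{****}\cap Q_2^{****}\ne\emptyset\ \Longrightarrow\ d(Q_1)\sim d(Q_2),\tag{F}\label{eq:F}\\
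\int k_{2^nd(Q)^2}(x,y)\,dw(x)\le Cn^{-1-\varepsilon},\tag{D}\label{eq:D}\\
\int_0^{2t}\!\!\int_{Q^{***}}V(y)\,\cG_{2s/c_0}(x,y)\,dw(y)\,ds\le C\Big(\frac t{d(Q)^2}\Big)^\delta.\tag{K}\label{eq:K}
\end{gather}
Here \eqref{eq:D} is required for almost all $y\in Q^{****}$ and $n=1,2,\dots$, and \eqref{eq:K} for $x\in\R^N$ and $0<t\le d(Q)^2$. We may and do assume that $\delta\le1$.

\begin{theorem}\label{thm:main}
If \eqref{eq:F}, \eqref{eq:D} and \eqref{eq:K} hold, then $H^1_L=\HQ$ and
\[
C^{-1}\|f\|_{\HQ}\le\|f\|_{H^1_L}\le C\|f\|_{\HQ}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $V\in\mathrm{RH}^q(dw)$ with $q>\max(1,\bN/2)$ and $V\not\equiv0$. Let $\cQ$ be the family of maximal dyadic cubes satisfying
\begin{equation}\label{eq:stop}
d(Q)^2V_Q\le1.
\end{equation}
Then $H^1_L=\HQ$, with equivalent norms.
\end{corollary}

For $x\in Q\in\cQ$ put $\rho(x)=d(Q)$, choosing any one of the cubes on the null set where they overlap. Under \eqref{eq:F},
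\begin{equation}\label{eq:slow}
\rho\sim d(Q)\text{ on }Q^{****},\qquad\text{so}\qquad\rho(x)\sim\rho(y)\text{ if }\|x-y\|\le\rho(y).
\end{equation}

\section{Local Hardy spaces}

For $T>0$ and $f\in L^1(dw)$ let
\[
\|f\|_{\Hloc{T}}=\Big\|\sup_{0<t\le T^2}|H_tf|\Big\|_1.
\]
We use the following Dunkl version of Goldberg's theorem, in which no potential appears.

\begin{theorem}[{\cite[Section 5]{Hosc}}]\label{thm:local}
The following hold with $C$ independent of $T$.
\begin{enumerate}[\rm(a)]
\item Every $T$-atom $a$ satisfies $\|a\|_{\Hloc{T}}\le C$.
\item If $\|f\|_{\Hloc{T}}<\infty$ and $\supp f\subseteq B(y_0,T)$, then $f=\sum_jc_ja_j$, where the $a_j$ are $T$-atoms supported in $B(y_0,4T)$ and $\sum_j|c_j|\le C\|f\|_{\Hloc{T}}$.
\end{enumerate}
\end{theorem}

\section{Auxiliary lemmas}

In this section and the next we assume \eqref{eq:F}, \eqref{eq:D} and \eqref{eq:K}. Put
\[
u_t=h_t-k_t,\qquad\ell_t(y)=\int u_t(x,y)\,dw(x).
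\]
The kernel $u_t$ is symmetric and $0\le u_t\le h_t$. The number $\ell_t(y)\in[0,1]$ is the mass which $k_t(\cdot,y)$ has lost by time $t$.

\begin{lemma}\label{lem:mass}
For $t>0$ we have $\ell_t(y)\le C(t/\rho(y)^2)^\delta$.
\end{lemma}

\begin{proof}
Let $y\in Q$ with $d=d(Q)=\rho(y)$. We may assume that $t\le d^2$. Suppose first that $V$ is bounded. The perturbation formula reads
\[
u_t(x,y)=\int_{\R^N\times(0,t)}h_{t-s}(x,z)\,d\nu(z,s),\qquad d\nu=V(z)k_s(z,y)\,dw(z)\,ds.
\]
Integration in $x$ shows that $\nu$ has total mass $\ell_t(y)\le1$. Since $k_s\le C\cG_{2s/c_0}$, condition \eqref{eq:K} gives $\nu(Q^{***}\times(0,t))\le C(t/d^2)^\delta$. The integral $\int_{Q^*}h_{t-s}(x,z)\,dw(x)$ is always at most $1$, and by \eqref{eq:tail} it is at most $Ct/d^2$ for $z\notin Q^{***}$. Using \eqref{eq:tail} once more, we get
\[
\ell_t(y)\le\int_{Q^*}u_t(x,y)\,dw(x)+\int_{\R^N\setminus Q^*}h_t(x,y)\,dw(x)\le C\Big(\frac t{d^2}\Big)^\delta+C\frac t{d^2}.
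\]

In general, apply this to the potentials $\min(V,n)$, which satisfy \eqref{eq:K} with the same constants. Their forms increase to $\bQ$, so their semigroups $K_t^{(n)}$ converge to $K_t$ strongly on $L^2(dw)$, by the monotone convergence theorem for forms \cite{Simon}. For measurable $E\subseteq Q$ we have $0\le K_t^{(n)}\chi_E\le H_t\chi_E\in L^1(dw)$. Hence the bound passes to the limit in $\int_E\ell_t\,dw=w(E)-\int K_t\chi_E\,dw$.
\end{proof}

\begin{lemma}\label{lem:kernels}
The following functions of $x$ have $L^1(dw)$ norms bounded uniformly in $y$:
\begin{gather*}
S_1(x,y)=\sup_{t\le\rho(y)^2}u_t(x,y),\qquad
S_2(x,y)=\frac{\|x-y\|}{\rho(y)}\sup_{t\le\rho(y)^2}h_t(x,y),\\
S_3(x,y)=\sup_{t\ge\rho(y)^2}k_t(x,y).
\end{gather*}
\end{lemma}

\begin{proof}
We split the range of $t$ into the intervals $[\tau,2\tau]$, where $\tau=2^j\rho(y)^2$ and $j\in\mathbb Z$, and show that their contributions are summable.

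\emph{The function $S_1$.} Here $j<0$. Let $\lambda=2^{-j\delta/(\bN+2)}$ and $B=B(y,\lambda\sqrt\tau)$, so that $B\subseteq B(y,\rho(y))$. The semigroup law gives
\[
u_t(x,y)=\int h_{t/2}(x,z)u_{t/2}(z,y)\,dw(z)+\int u_{t/2}(x,z)k_{t/2}(z,y)\,dw(z).
\]
Let $x\in B$ and $t\in[\tau,2\tau]$. By \eqref{eq:hstar} and \eqref{eq:growth}, both $h_{t/2}(x,z)$ and $k_{t/2}(z,y)$ are at most $C\lambda^{\bN}/w(B)$. Lemma~\ref{lem:mass} and \eqref{eq:slow} now yield
\[
u_t(x,y)\le\frac{C\lambda^{\bN}}{w(B)}\big(\ell_{t/2}(y)+\ell_{t/2}(x)\big)\le\frac{C\lambda^{\bN}2^{j\delta}}{w(B)}=\frac{C\lambda^{-2}}{w(B)}.
\]
Outside $B$ we use $u_t\le h^*_\tau$ and \eqref{eq:tail}. The interval thus contributes at most $C\lambda^{-2}=C2^{2j\delta/(\bN+2)}$.

\emph{The function $S_2$.} Again $j<0$. By \eqref{eq:hstar}, the contribution is at most $C\sqrt\tau/\rho(y)=C2^{j/2}$.

\emph{The function $S_3$.} Here $j\ge0$. For $t\in[\tau,2\tau]$, the identity $K_t=K_{t-\tau/2}K_{\tau/2}$ gives
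\[
k_t(x,y)\le\int h^*_\tau(x,z)k_{\tau/2}(z,y)\,dw(z).
\]
So the contribution is at most $C\int k_{\tau/2}(z,y)\,dw(z)$. This is at most $C$ for $j=0,1$, and at most $C(j-1)^{-1-\varepsilon}$ for $j\ge2$ by \eqref{eq:D}.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\{\phi_i\}$ be a finite or countable family of non-negative measurable functions with $\sum_i\phi_i=1$. Let $r_i>0$, $A\ge1$ and $f\in L^1(dw)$. Suppose that, whenever $f(y)\ne0$,
\begin{enumerate}[\rm(i)]
\item $A^{-1}\le r_i/\rho(y)\le A$ for every $i$ with $\phi_i(y)\ne0$;
\item $\sum_i|\phi_i(x)-\phi_i(y)|\le A\|x-y\|/\rho(y)$ for every $x\in\R^N$.
\end{enumerate}
Then each of the two quantities
\[
\|f\|_{H^1_L}\qquad\text{and}\qquad\sum_i\|\phi_if\|_{\Hloc{r_i}}
\]
is at most the other plus $C_A\|f\|_1$.
\end{proposition}

\begin{proof}
The two quantities equal
\[
\sum_i\Big\|\sup_{t>0}|\phi_iK_tf|\Big\|_1\qquad\text{and}\qquad\sum_i\Big\|\sup_{t>0}\big|\chi_{\{t\le r_i^2\}}H_t(\phi_if)\big|\Big\|_1.
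\]
The difference of the two operators occurring here has the kernel
\[
D_{i,t}(x,y)=\phi_i(x)k_t(x,y)-\chi_{\{t\le r_i^2\}}h_t(x,y)\phi_i(y).
\]
Let $f(y)\ne0$. By (i), with all kernels evaluated at $(x,y)$,
\[
|D_{i,t}|\le
\begin{cases}
\phi_i(y)u_t+|\phi_i(x)-\phi_i(y)|h_t&\text{if }\sqrt t<\rho(y)/A,\\
(\phi_i(x)+\phi_i(y))h_t&\text{if }\rho(y)/A\le\sqrt t\le A\rho(y),\\
\phi_i(x)k_t&\text{if }\sqrt t>A\rho(y).
\end{cases}
\]
Take the supremum over $t$, sum over $i$ and use (ii):
\[
\sum_i\sup_{t>0}|D_{i,t}|\le S_1+AS_2+S_3+2\sup_{\rho(y)/A\le\sqrt t\le A\rho(y)}h_t.
\]
By Lemma~\ref{lem:kernels} and \eqref{eq:hstar}, the integral of the right side against $dw(x)$ is at most $C_A$. It remains to integrate against $|f(y)|\,dw(y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{From atoms to the maximal function}
Let $a$ be a $\cQ$-atom associated with $Q$. Apply Proposition~\ref{prop:compare} to $f=a$ and the one-element family $\phi_1=1$, $r_1=d(Q)$. Condition (i) is \eqref{eq:slow}, and (ii) is trivial. By Theorem~\ref{thm:local}(a),
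\[
\|a\|_{H^1_L}\le\|a\|_{\Hloc{d(Q)}}+C\|a\|_1\le C.
\]
Atomic series converge in $L^1(dw)$, where each $K_t$ is bounded. Hence $\|f\|_{H^1_L}\le C\|f\|_{\HQ}$.

\subsection{From the maximal function to atoms}
Cut every cube of $\cQ$ into $(2N)^N$ congruent subcubes, and enumerate all of these as $P_i$. Let $y_i$ be the center of $P_i$, let $Q_i\in\cQ$ be the cube containing $P_i$, and put
\[
r_i=d(Q_i),\qquad\psi_i(x)=\max\Big(0,\,1-\frac{2\|x-y_i\|}{r_i}\Big),\qquad\phi_i=\frac{\psi_i}{\sum_n\psi_n}.
\]
We have $\psi_i\ge1/2$ on $P_i$, so the denominator is at least $1/2$. Moreover $\supp\psi_i\subseteq Q_i^*$. By \eqref{eq:F} and the disjointness of interiors, at most $C$ of these supports meet a given ball $B(y,\rho(y))$, and each of them has $r_i\sim\rho(y)$. This gives (i), and for $x\in B(y,\rho(y))$ it gives
\[
\sum_i|\phi_i(x)-\phi_i(y)|\le4\sum_i|\psi_i(x)-\psi_i(y)|\le C\frac{\|x-y\|}{\rho(y)}.
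\]
For other $x$ the left side is at most $2$. So (ii) holds as well.

Let $f\in H^1_L$. By Lemma~\ref{lem:mass} and dominated convergence, $\|H_tf-K_tf\|_1\le\int\ell_t|f|\,dw\to0$ as $t\to0$. Thus $K_tf\to f$ in $L^1(dw)$, and $\|f\|_1\le\|f\|_{H^1_L}$. By Theorem~\ref{thm:local}(b) and Proposition~\ref{prop:compare},
\[
\phi_if=\sum_jc_{ij}a_{ij},\qquad\sum_{i,j}|c_{ij}|\le C\sum_i\|\phi_if\|_{\Hloc{r_i}}\le C\|f\|_{H^1_L},
\]
where the $a_{ij}$ are non-zero $r_i$-atoms supported in $B(y_i,4r_i)$.

Let $B$ be the ball of $a_{ij}$. If its radius is less than $r_i$, then $B\subseteq B(y_i,6r_i)\subseteq Q_i^{****}$, so $a_{ij}$ is a $\cQ$-atom. Otherwise $w(B)\ge cw(B(y_i,4r_i))$ by doubling, so $ca_{ij}$ is a $\cQ$-atom with ball $B(y_i,4r_i)$. Summing over $i$ gives $\|f\|_{\HQ}\le C\|f\|_{H^1_L}$.\qed

\section{Verification of (F), (D) and (K)}\label{sec:verify}

We now prove Corollary~\ref{cor:main}. Let $V$ and $\cQ$ be as in its statement, and put $\gamma=2-\bN/q>0$.

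\subsection{The cubes and condition (F)}
The estimates of this subsection are versions of \cite[Lemmas 1.2 and 1.4]{Shen}. There is $\beta>\gamma$ such that
\begin{equation}\label{eq:Phi}
c\Big(\frac sr\Big)^\gamma\le\frac{\Phi(y,s)}{\Phi(x,r)}\le C\Big(\frac sr\Big)^\beta\qquad\text{if }0<r\le s\text{ and }\|x-y\|\le s.
\end{equation}
Indeed, doubling of $w$ and $\mu$ shows that $\Phi>0$ and $\Phi(y,s)\sim\Phi(x,s)$, so we may take $y=x$. Iterated doubling of $\mu$ gives the upper bound. The first inequality in \eqref{eq:subset} and \eqref{eq:growth} give $V_{B(x,r)}\le C(s/r)^{\bN/q}V_{B(x,s)}$, which is the lower bound.

By doubling, $d(P)^2V_P\sim\Phi(x,d(P))$ for every cube $P\ni x$. By \eqref{eq:Phi}, this tends to $0$ as $d(P)\to0$ and to $\infty$ as $d(P)\to\infty$. Hence the maximal dyadic cubes satisfying \eqref{eq:stop} exist and cover $\R^N$. Their parents violate \eqref{eq:stop}, so
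\begin{equation}\label{eq:critical}
\Phi(x,\rho(x))\sim1.
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\theta=\gamma/\beta\in(0,1)$. For all $x,y\in\R^N$,
\[
\frac1{\rho(x)}\le Cm(x),\qquad\rho(x)\le C\rho(y)^\theta\big(\rho(y)+\|x-y\|\big)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Each step combines \eqref{eq:Phi} with \eqref{eq:critical}. First, $\Phi(x,s)>1$ for all $s\ge C\rho(x)$, which is the first claim. Next let $s=\rho(y)+\|x-y\|$. If $\rho(x)\le s$, then
\[
c\big(s/\rho(y)\big)^\gamma\le\Phi(y,s)\le C\big(s/\rho(x)\big)^\beta,
\]
which rearranges to the second claim. If $\rho(x)>s$, then
\[
\big(\rho(x)/\rho(y)\big)^\gamma\le C\,\Phi(x,\rho(x))/\Phi(y,\rho(y))\le C,
\]
so $\rho(x)\le C\rho(y)\le C\rho(y)^\theta s^{1-\theta}$.
\end{proof}

Suppose that $Q_1^{****}$ meets $Q_2^{****}$ and $d(Q_1)\ge d(Q_2)$. The lemma, applied to the centers of the cubes, gives $d(Q_1)\le Cd(Q_2)^\theta d(Q_1)^{1-\theta}$. This proves \eqref{eq:F}.

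\subsection{Condition (D)}
Let $t\ge\rho(y)^2$ and $g=k_t(\cdot,y)=K_{t/2}\big(k_{t/2}(\cdot,y)\big)$. By Lemma~\ref{lem:rho}, Theorem~\ref{thm:FP}, the spectral theorem and \eqref{eq:hstar},
\[
\|g/\rho\|_2^2\le C\,\bQ(g,g)\le\frac Ct\|k_{t/2}(\cdot,y)\|_2^2\le\frac C{t\,w(B(y,\sqrt t))}.
\]
Put $\omega=(\rho(y)/\sqrt t)^\theta\le1$ and $B=B(y,\lambda\sqrt t)$, where $\lambda\ge1$. By Lemma~\ref{lem:rho}, $\rho\le C\lambda\omega\sqrt t$ on $B$. The Cauchy--Schwarz inequality on $B$ and \eqref{eq:tail} outside $B$ give
\[
\int g\,dw\le C\lambda\omega\sqrt t\;w(B)^{1/2}\|g/\rho\|_2+C\lambda^{-2}\le C\lambda^{1+\bN/2}\omega+C\lambda^{-2}.
\]
Choosing $\lambda=\omega^{-2/(\bN+6)}$, we obtain
\[
\int k_t(x,y)\,dw(x)\le C\big(\rho(y)^2/t\big)^{2\theta/(\bN+6)}.
\]
This bound is trivially true for $t<\rho(y)^2$ as well. Since $\rho\sim d(Q)$ on $Q^{****}$, condition \eqref{eq:D} follows.

\subsection{Condition (K)}
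Let $Q\in\cQ$, $d=d(Q)$ and $0<s\le2d^2$. Apply \eqref{eq:RH} to the ball circumscribed about $Q^{***}$. By doubling and \eqref{eq:stop},
\[
\|V\chi_{Q^{***}}\|_q\le Cd^{-2}w(Q)^{1/q}.
\]
The function $\cG_{2s/c_0}(x,\cdot)$ has integral at most $C$. By \eqref{eq:growth}, it is at most $C(d/\sqrt s)^{\bN}/w(Q)$ on $Q^{***}$. Its $L^{q'}(dw)$ norm on $Q^{***}$ is therefore at most $C(d/\sqrt s)^{\bN/q}w(Q)^{-1/q}$, and H\"older's inequality gives
\[
\int_{Q^{***}}V(y)\,\cG_{2s/c_0}(x,y)\,dw(y)\le Cd^{-2}\big(d^2/s\big)^{\bN/(2q)}.
\]
Integration over $0<s<2t$ yields \eqref{eq:K} with $\delta=\gamma/2$. Corollary~\ref{cor:main} now follows from Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AH} B. Amri and A. Hammi, \emph{Dunkl--Schr\"odinger operators}, Complex Anal. Oper. Theory 13 (2019), 1033--1058.

\bibitem{ADzH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

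\bibitem{AB} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{Dunkl} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DzH} J. Dziuba\'nski and A. Hejna, \emph{Remark on atomic decompositions for the Hardy space $H^1$ in the rational Dunkl setting}, Studia Math. 251 (2020); arXiv:1803.10302.

\bibitem{DZ1} J. Dziuba\'nski and J. Zienkiewicz, \emph{Hardy space $H^1$ associated to Schr\"odinger operator with potential satisfying reverse H\"older inequality}, Rev. Mat. Iberoam. 15 (1999), 279--296.

\bibitem{DZ2} J. Dziuba\'nski and J. Zienkiewicz, \emph{Hardy spaces $H^1$ for Schr\"odinger operators with certain potentials}, Studia Math. 164 (2004), 39--53.

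\bibitem{Fefferman} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) 9 (1983), 129--206.

\bibitem{Goldberg} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem{Hajlasz} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{Hosc} A. Hejna, \emph{Hardy spaces for the Dunkl harmonic oscillator}, Math. Nachr. 293 (2020); arXiv:1802.08518.

\bibitem{H} A. Hejna, \emph{Schr\"odinger operators with reverse H\"older class potentials in the Dunkl setting and their Hardy spaces}, arXiv:1912.11352 (2019). Statement numbers refer to the preprint.

\bibitem{HRiesz} A. Hejna-\L y\.zwa, \emph{Riesz transform characterization of Hardy spaces associated with Dunkl--Schr\"odinger operators}, arXiv:2610.00703 (2026).

\bibitem{HM} A. Hejna-\L y\.zwa and S. Mukherjee, \emph{$L^p$ estimates for Dunkl--Schr\"odinger operators}, arXiv:2610.08371 (2026).

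\bibitem{KPP} E. Kania, P. Plewa and M. Preisner, \emph{Local atomic decompositions for multidimensional Hardy spaces}, arXiv:1810.06937.

\bibitem{KM} J. Kinnunen and O. Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. 4 (1997), 489--500.

\bibitem{Roesler} M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions (Leuven, 2002), Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem{Simon} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978), 377--385.

\bibitem{Velicu} A. Velicu, \emph{Sobolev-type inequalities for Dunkl operators}, J. Funct. Anal. 279 (2020); arXiv:1811.11118.

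\bibitem{YZ} D. Yang and Y. Zhou, \emph{Localized Hardy spaces $H^1$ related to admissible functions on RD-spaces and applications to Schr\"odinger operators}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0903.4581.

\end{thebibliography}

\end{document}
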